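\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\P{\mathsf P}
\def\E{\mathsf E}
\def\R{\mathbb R}
\def\cF{\mathcal F}
\def\cM{\mathcal M}
\def\cU{\mathcal U}
\def\ud{\mathrm d}
\def\one{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[Mean-field games of capacity expansion: a short proof]{A Short Construction of the Equilibrium in Mean-Field Games of Finite-Fuel Capacity Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campi, De Angelis, Ghio and Livieri solved a mean-field game of finite-fuel capacity expansion by reflecting the capacity at a monotone, upper semi-continuous boundary. We give a short proof of their theorem under weaker assumptions. The $n$-th best response is replaced by a backward induction over $2^n$ periods, and one monotone limit then gives the boundary, the consistency condition and optimality. We use neither a fixed-point theorem nor the theory of optimal stopping in continuous time. One clause of the original statement needs a correction. The boundary is non-decreasing in time when unused fuel is paid for at the horizon, as the original proof implicitly assumes, and an example shows that this can fail otherwise. Our proof treats both payoffs at once.
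\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs), which originate in \citet{HMC} and \citet{LL}, describe a large population through one player who optimises against its aggregate behaviour. For games with singular controls, \citet{FH} obtain relaxed solutions by compactness. \citet{CDGL} obtain much more precise information for a game of capacity expansion. Their main result, Theorem 2.5, expresses the equilibrium capacity as the running maximum of a boundary function evaluated along the price process. \citet{DLG} build on that theorem to characterise the boundary by an integral equation.

The game has strategic complementarities, so order-theoretic methods apply to it. These go back to \citet{Topkis} and are developed for MFGs by \citet{DFFN1,DFFN2}. A related approach, due to \citet{HTZ}, combines fixed-point theorems with the representation theorem of \citet{BEK}. As \citet[Remark 3.15]{CDGL} observe, Tarski's theorem gives a solution of their game but not its structure. To find the boundary one still has to solve a family of Markovian stopping problems in continuous time. This note gives a construction in which neither step is needed.

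\subsection{Model description}
A firm sells at a price $X$ and may raise its capacity $Y\in[0,1]$ irreversibly, at unit cost $c_0$, until time $T$. Its profit rate is $f(X,Y)$, and the drift of $X$ increases with the mean capacity $m(t)$ of the population. We also allow a charge $\kappa\in[0,c_0]$ on each unit of the fuel $1-Y_T$ left at the horizon.

We need the parameter $\kappa$ because the payoff displayed in \citet{CDGL} has $\kappa=0$, whereas their proof solves the problem with $\kappa=c_0$ (Remark \ref{rem:kappa}). For $\kappa=c_0$ we prove every assertion of their theorem. For $\kappa=0$ we prove every assertion except monotonicity of the boundary in time, and we show that this assertion is false in general.

\subsection{Contribution and method}
The original proof iterates the best-response map, starting from $m\equiv1$. At each step it solves stopping problems in continuous time, proves continuity of their value and integrates that value to solve a control problem. It then identifies the limiting stopping and control problems. Finally it identifies the limiting control, using convergence of the values and a uniqueness argument.

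We refine a time grid while we iterate. At step $n$ a backward recursion over $2^n$ periods defines a boundary $c_n(t,x)$ for all $t\in[0,T]$. The key observation is that the first time at which $c_n(t,X_t)$ reaches a given level, although it need not lie on the grid, performs at least as well as every stopping time that does (Proposition \ref{prop:key}). These passage times increase to those of the limiting control, while any competing stopping time can be rounded up to the grid. So the limit that gives consistency also gives optimality.

No limiting value function is introduced. We do not need Snell envelopes in continuous time, the strong Markov property or uniqueness of optimal controls. Besides basic facts on Lipschitz SDEs, the probabilistic input is the optional sampling theorem. The argument remains constructive.

Several ingredients are borrowed. The decreasing iteration from $m\equiv1$ and the comparison of time-shifted dynamics come from \citet{CDGL}. The decomposition of a monotone control into its passage times is classical; see \citet{EKK} and \citet{BK}. So are backward induction and the approximation of stopping problems on grids; see \citet{Shiryaev} and \citet{DW}. A different treatment of the stopping of diffusions without Snell envelopes is given by \citet{CP}. To our knowledge, the use of Proposition \ref{prop:key} to merge the grid limit with the mean-field limit is new, as is the counterexample.

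\subsection{Organization of the paper}
Section \ref{sec:setup} states the theorem and Section \ref{sec:proof} proves it, with one routine SDE estimate deferred to the Appendix. Section \ref{sec:example} contains the counterexample and is independent of the proof. We do not revisit the $N$-player approximation of \citet[Section 4]{CDGL}.

\subsection{Notation}
We put $\Sigma:=\R\times[0,1]$ and $\Sigma':=\R\times(0,1]$. The set of non-decreasing functions $m:[0,T]\to[0,1]$ is denoted by $\cM$, and we set $m(t):=m(T)$ for $t>T$. The $n$-th grid is $D_n:=\{0,h_n,2h_n,\dots,T\}$, where $h_n:=2^{-n}T$. Stopping times take values in $[0,T]\cup\{\infty\}$, in which $\infty$ is an isolated point, and $\inf\varnothing=\infty$.

\section{The mean-field game: setting and main result}\label{sec:setup}

\subsection{The game}
Fix $T,c_0>0$, $r\ge0$ and $\kappa\in[0,c_0]$. We work on a space $(\Omega,\cF,(\cF_t),\P)$ under the usual conditions. It carries an $(\cF_t)$-Brownian motion $W$ and an $\cF_0$-measurable pair $(X_0,Y_{0-})$ with law $\nu$ on $\Sigma$. A control $\xi$ is \emph{admissible} if it is adapted, non-decreasing and right-continuous, with $\xi_{0-}=0$ and $Y_{0-}+\xi_T\le1$. For a Borel function $m:[0,T]\to[0,1]$ the states are
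\begin{equation}\label{eq:sde}
X^m_t=X_0+\int_0^ta(X^m_s,m(s))\,\ud s+\int_0^t\sigma(X^m_s)\,\ud W_s,\qquad Y_t=Y_{0-}+\xi_t .
\end{equation}
We write $X^{m,x}$ when $X_0$ is replaced by a constant $x$. The player maximises $J_\kappa(\xi):=\E[R(\xi)]$, where
\begin{equation}\label{eq:payoff}
R(\xi):=\int_0^Te^{-rt}f(X^m_t,Y_t)\,\ud t-c_0\int_{[0,T]}e^{-rt}\,\ud\xi_t-\kappa e^{-rT}(1-Y_T).
\end{equation}
We will have $f\ge0$, so that $R(\xi)\ge-c_0$ and $J_\kappa(\xi)$ is well defined.

\begin{definition}[Solution of the MFG]
A Borel function $m^*:[0,T]\to[0,1]$ and an admissible control $\xi^*$ form a solution if
\begin{itemize}
\item[(i)] {\em(Optimality)} $\xi^*$ maximises $J_\kappa$ over all admissible controls when $m=m^*$;
\item[(ii)] {\em(Consistency)} $m^*(t)=\E[Y^*_t]$ for every $t\in[0,T]$, where $Y^*:=Y_{0-}+\xi^*$.
\end{itemize}
\end{definition}

\subsection{Assumptions and main result}

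\begin{assumption}[Dynamics]\label{a1}
The functions $a:\Sigma\to\R$ and $\sigma:\R\to\R$ are Lipschitz with constant $L$, and $a$ is non-decreasing in its second argument.
\end{assumption}

\begin{assumption}[Profit]\label{a2}
The function $f:\Sigma\to[0,\infty)$ is continuous. On $\Sigma'$ the derivative $g:=\partial_yf$ exists and is continuous, non-negative, non-decreasing in $x$ and non-increasing in $y$.
\end{assumption}

\begin{assumption}[Integrability]\label{a3}
For all $(x,y)\in\Sigma'$ we have $\E\big[\int_0^Tg(X^{1,x}_t,y)\,\ud t\big]<\infty$, where $X^{1,x}$ corresponds to $m\equiv1$.
\end{assumption}

These conditions follow from Assumptions 1--3 of \citet{CDGL}. We have dropped, among other things, positivity of $\sigma$, strict concavity, the conditions on $\partial_{xy}f$ and on the limits of $\partial_yf$, and the moment condition on $\nu$.

\begin{theorem}[Solution of the MFG]\label{thm:main}
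Let Assumptions \ref{a1}--\ref{a3} hold.
\begin{itemize}
\item[(i)] For every $\kappa\in[0,c_0]$ the MFG has a solution $(m^*,\xi^*)$ of the form
\begin{equation}\label{eq:feedback}
\xi^*_t=\sup_{0\le s\le t}\big(c(s,X^*_s)-Y_{0-}\big)^+,\qquad X^*:=X^{m^*},
\end{equation}
where $c:[0,T]\times\R\to[0,1]$ is upper semi-continuous and non-decreasing in $x$.
\item[(ii)] If $\kappa=c_0$, then $c$ is also non-decreasing in $t$, and $Y^*_T=1$. In particular, $\xi^*$ then maximises $J_0$ among the controls that use all the fuel.
\end{itemize}
\end{theorem}

\begin{remark}[The terminal charge]\label{rem:kappa}
Theorem 2.5 of \citet{CDGL} asserts (i), together with monotonicity in $t$, for the payoff $J_0$. The proof of their Proposition 3.5 caps the passage times of a control at $T$, and its change of variables omits the contribution of the levels that are never reached. The omitted term is the last one in \eqref{eq:payoff} with $\kappa=c_0$. Accordingly, their formula for the value gives $-c_0(1-y)$ at time $T$, where the value for $\kappa=0$ is zero. Thus (ii) is the result that their argument establishes. By Proposition \ref{prop:example}, monotonicity in $t$ cannot be extended to $\kappa=0$.
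\end{remark}

\section{Construction of the solution}\label{sec:proof}

Assumptions \ref{a1}--\ref{a3} hold throughout this section. We use two textbook facts on Lipschitz SDEs \citep[see, e.g.,][Chapter 9]{Baldi}. Equation \eqref{eq:sde} has a unique strong solution. For deterministic $t$, the conditional law of $X^m_{t+\cdot}$ given $\cF_t$ is the law of $X^{m(t+\cdot),x}$ at $x=X^m_t$. We also use the following estimate, proved in the Appendix.

\begin{lemma}[Comparison and stability]\label{lem:sde}
Let $X,X'$ solve the SDE in \eqref{eq:sde} with data $(m,X_0)$ and $(m',X'_0)$. There is $k=k(L,T)$ such that, for all $\varepsilon>0$,
\[
\P\Big(\sup_{t\le T}(X_t-X'_t)\ge\varepsilon\,\Big|\,\cF_0\Big)\le\frac{k}{\varepsilon^4}\Big(\big((X_0-X'_0)^+\big)^4+\int_0^T\big((m(t)-m'(t))^+\big)^4\ud t\Big).
\]
In particular, if $m\le m'$, then $X\le X'$ on $[0,T]$, a.s.\ on the event $\{X_0\le X'_0\}$.
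\end{lemma}

\subsection{The iterative scheme}
For $m\in\cM$, $0\le t\le s\le T$ and a Borel function $\varphi\ge0$ on $\Sigma'$, define
\[
H^m_{t,s}\varphi(x,y):=\E\Big[\int_0^{s-t}e^{-rv}g\big(X^{m(t+\cdot),x}_v,y\big)\,\ud v+e^{-r(s-t)}\varphi\big(X^{m(t+\cdot),x}_{s-t},y\big)\Big].
\]
These operators preserve order, and the Markov property gives $H^m_{t,q}H^m_{q,s}=H^m_{t,s}$ for $t\le q\le s$. Let $\cU$ be the set of continuous functions $\Sigma'\to[0,c_0]$ that are non-decreasing in $x$ and non-increasing in $y$.

\begin{lemma}[One period]\label{lem:H}
Let $m,m'\in\cM$ and $\varphi,\varphi'\in\cU$.
\begin{itemize}
\item[(i)] The map $(t,x,y)\mapsto H^m_{t,s}\varphi(x,y)$ is continuous on $[0,s]\times\Sigma'$, non-decreasing in $x$ and non-increasing in $y$.
\item[(ii)] If $m\le m'$, $\varphi\le\varphi'$ and $0\le h\le T-s$, then $H^m_{t,s}\varphi\le H^{m'}_{t+h,s+h}\varphi'$.
\end{itemize}
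\end{lemma}

\begin{proof}
All the inequalities follow from Lemma \ref{lem:sde} and the monotonicity of $g$ and $\varphi$; for (ii), note that $m(t+\cdot)\le m'(t+h+\cdot)$. Now let $(t_j,x_j,y_j)\to(t,x,y)$. Since $m$ is monotone, $m(t_j+\cdot)\to m(t+\cdot)$ a.e. By Lemma \ref{lem:sde}, used in both directions, the corresponding solutions converge uniformly in probability. The variables under the expectation therefore converge in probability. They are bounded by $c_0+\int_0^Tg(X^{1,\sup_jx_j}_v,\inf_jy_j)\,\ud v$, which is integrable.
\end{proof}

Start from $m_0\equiv1$. Given $m_n\in\cM$, write $X^n:=X^{m_n}$ and $H^n:=H^{m_n}$. Define functions $u_n(t)=u_n(t,\cdot,\cdot)$ on $\Sigma'$, backwards in time, by
\begin{equation}\label{eq:rec}
u_n(T):=\kappa,\qquad u_n(t):=c_0\wedge H^n_{t,s}u_n(s)\quad\text{for }s\in D_n\setminus\{0\},\ t\in[s-h_n,s).
\end{equation}
The second formula also holds at $t=s$. Hence, by Lemma \ref{lem:H}-(i), $u_n$ is continuous on $[0,T]\times\Sigma'$ and $u_n(t)\in\cU$ for all $t$. Put $c_n(t,x):=\sup\{y\in(0,1]:u_n(t,x,y)=c_0\}$, with $\sup\varnothing=0$. (The symbol $c_0$ without arguments always denotes the unit cost.) Then
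\begin{equation}\label{eq:level}
c_n(t,x)\ge z\iff u_n(t,x,z)=c_0,\qquad z\in(0,1].
\end{equation}
So $c_n$ is upper semi-continuous, and non-decreasing in $x$. We complete the step by setting
\begin{equation}\label{eq:Yn}
Y^n_t:=Y_{0-}\vee\max_{0\le s\le t}c_n(s,X^n_s),\qquad m_{n+1}(t):=\E[Y^n_t].
\end{equation}

By upper semi-continuity the maximum is attained. It is an upper semi-continuous function of the path $X^n|_{[0,t]}$, so $Y^n$ is adapted. Moreover, $Y^n$ is non-decreasing, and it is right-continuous because $\limsup_{s\downarrow t}c_n(s,X^n_s)\le Y^n_t$. Thus $Y^n-Y_{0-}$ is admissible and $m_{n+1}\in\cM$.

\subsection{The $n$-th stopping problem}
Installing the unit of capacity at level $z\in(0,1]$ at time $t$ costs its price plus the profit lost by waiting. With $t=\infty$ meaning ``never'', this cost is
\[
C^m_z(t):=\int_0^{t\wedge T}e^{-rv}g(X^m_v,z)\,\ud v+
\begin{cases}c_0e^{-rt},&t\le T,\\ \kappa e^{-rT},&t=\infty.\end{cases}
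\]
For $K\in\R$, Lemma \ref{lem:sde} and Assumption \ref{a3} give an integrable bound that does not depend on $m$ or $t$:
\begin{equation}\label{eq:dom}
0\le C^m_z(t)\le c_0+\int_0^Tg(X^{1,K}_v,z)\,\ud v\quad\text{on }\{X_0\le K\}.
\end{equation}

\begin{proposition}[Passage times against grid times]\label{prop:key}
Fix $z\in(0,1]$, $K\in\R$ and $A\in\cF_0$ with $A\subset\{X_0\le K\}$. Let $\rho_n:=\inf\{t\in[0,T]:c_n(t,X^n_t)\ge z\}$. Then every stopping time $\tau$ with values in $D_n\cup\{\infty\}$ satisfies
\[
\E\big[\one_AC^{m_n}_z(\rho_n)\big]\le\E\big[\one_AC^{m_n}_z(\tau)\big].
\]
\end{proposition}

\begin{proof}
Write $C:=C^{m_n}_z$, $\rho:=\rho_n$ and $I_t:=\int_0^te^{-rv}g(X^n_v,z)\,\ud v$. Consider the continuous process
\[
M_t:=I_t+e^{-rt}u_n(t,X^n_t,z),\quad t\le T,\qquad M_\infty:=M_T=C(\infty).
\]
We have $0\le M\le C$, so \eqref{eq:dom} provides integrability on $A$. By \eqref{eq:level}, $\rho$ is the first time at which $M=C$.

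Let $q<s$ be consecutive points of $D_n$. By the Markov property,
\[
N_t:=I_t+e^{-rt}\big(H^n_{t,s}u_n(s)\big)(X^n_t,z)=\E[M_s\,|\,\cF_t],\qquad t\in[q,s].
\]
Thus $\one_AN$ is a martingale, and it is continuous by Lemma \ref{lem:H}-(i). The recursion \eqref{eq:rec} says that
\[
M=C\wedge N\quad\text{on }[q,s].
\]
In particular $M_q\le\E[M_s\,|\,\cF_q]$. So $\one_AM$ is a submartingale along $D_n\cup\{\infty\}$, and
\[
\E[\one_AM_0]\le\E[\one_AM_\tau]\le\E[\one_AC(\tau)].
\]

On $\{\rho>q\}$ we have $M<C$, and hence $M=N$, throughout $[q,\rho\wedge s)$. By continuity, $M=N$ at time $\rho\wedge s$ too. Therefore
\[
M_{\rho\wedge s}-M_{\rho\wedge q}=N_{(\rho\vee q)\wedge s}-N_q,
\]
both sides being zero on $\{\rho\le q\}$. By optional sampling, the right-hand side has zero integral over $A$. Summing over the periods gives $\E[\one_AM_0]=\E[\one_AM_{\rho\wedge T}]=\E[\one_AC(\rho)]$.
\end{proof}

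\subsection{Limit of the scheme}

\begin{lemma}[Monotonicity]\label{lem:mono}
The sequences $(m_n)$, $(c_n)$, $(X^n)$ and $(Y^n)$ are non-increasing. If $\kappa=c_0$, then also $c_n(t,x)\le c_n(t+h_n,x)$ for $t\le T-h_n$.
\end{lemma}

\begin{proof}
Suppose that $m_{n+1}\le m_n$, which is true for $n=0$. Suppose also that $u_{n+1}(s)\le u_n(s)$ at some $s\in D_n\setminus\{0\}$, which is true for $s=T$. For $t\in[s-h_n,s]$, at most two applications of \eqref{eq:rec}, followed by Lemma \ref{lem:H}-(ii), give
\[
u_{n+1}(t)\le c_0\wedge H^{n+1}_{t,s}u_{n+1}(s)\le c_0\wedge H^n_{t,s}u_n(s)=u_n(t).
\]
By backward induction $u_{n+1}\le u_n$, and so $c_{n+1}\le c_n$. Lemma \ref{lem:sde} gives $X^{n+1}\le X^n$. Hence $Y^{n+1}\le Y^n$ and $m_{n+2}\le m_{n+1}$, which completes the induction on $n$.

If $\kappa=c_0$, the inequality $u_n(t)\le u_n(t+h_n)$ holds at $t=T-h_n$. If it holds at a grid point $s>0$, then it holds on $[s-h_n,s]$, by \eqref{eq:rec} and Lemma \ref{lem:H}-(ii) with $h=h_n$. So it holds on $[0,T-h_n]$, and \eqref{eq:level} transfers it to $c_n$.
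\end{proof}

Define
\[
m^*:=\lim_nm_n,\qquad c:=\lim_nc_n,\qquad X^*:=X^{m^*},\qquad Y^*_t:=Y_{0-}\vee\max_{0\le s\le t}c(s,X^*_s).
\]
The function $c$ is non-decreasing in $x$, and it is upper semi-continuous as an infimum of such functions. The control $\xi^*:=Y^*-Y_{0-}$ is the one in \eqref{eq:feedback}. It is admissible by the argument following \eqref{eq:Yn}.

\begin{lemma}[Limit of the states]\label{lem:limit}
Almost surely, $X^n\downarrow X^*$ uniformly on $[0,T]$ and $Y^n_t\downarrow Y^*_t$ for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sde}, $X^n\ge X^*$ and $\sup_t(X^n_t-X^*_t)\to0$ in probability. The convergence is monotone, hence almost sure. Also $Y^n\ge Y^*$.

Fix an outcome for which these statements hold, fix $t$, and let $s_n$ attain the maximum in \eqref{eq:Yn}. Along a subsequence, $s_n\to s\in[0,t]$. Along that subsequence we have, for every $j$,
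\[
\limsup_nc_n(s_n,X^n_{s_n})\le\limsup_nc_j(s_n,X^n_{s_n})\le c_j(s,X^*_s).
\]
Letting $j\to\infty$ gives $\lim_nY^n_t\le Y_{0-}\vee c(s,X^*_s)\le Y^*_t$.
\end{proof}

\subsection{Solution of the MFG}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\em Step 1.} (Consistency). By Lemma \ref{lem:limit} and bounded convergence, $m^*(t)=\lim_n\E[Y^n_t]=\E[Y^*_t]$ for every $t$.
\smallskip

{\em Step 2.} (Decomposition of the payoff). Take $m=m^*$ and an admissible $\xi$. Let $\tau_z:=\inf\{t\in[0,T]:Y_t\ge z\}$, and define $\tau^*_z$ in the same way from $Y^*$. By right-continuity, $\{\tau_z\le t\}=\{Y_t\ge z\}$ for $t\le T$. Thus $\tau_z$ is a stopping time, it is jointly measurable in $(z,\omega)$, and
\[
\xi_t=\int_{Y_{0-}}^1\one_{\{\tau_z\le t\}}\,\ud z,\qquad
f(X^*_t,1)-f(X^*_t,Y_t)=\int_{Y_{0-}}^1g(X^*_t,z)\one_{\{t<\tau_z\}}\,\ud z .
\]
Likewise $1-Y_T=\int_{Y_{0-}}^1\one_{\{\tau_z=\infty\}}\,\ud z$. Inserting these identities in \eqref{eq:payoff} and using Tonelli's theorem, we obtain $R(\xi)=B-\Lambda(\xi)$, where
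\[
B:=\int_0^Te^{-rt}f(X^*_t,1)\,\ud t,\qquad\Lambda(\xi):=\int_{Y_{0-}}^1C^{m^*}_z(\tau_z)\,\ud z .
\]

{\em Step 3.} (Optimality). Fix $z\in(0,1]$ and $K\in\R$, and let $A:=\{X_0\le K,\ Y_{0-}<z\}$. On $A$, for $t\le T$, we have $\rho_n\le t$ if and only if $Y^n_t\ge z$. Since $Y^n_t\downarrow Y^*_t$, this holds for all $n$ if and only if $\tau^*_z\le t$. Hence $\rho_n\uparrow\tau^*_z$ on $A$. Next, the stopping times $\theta_n:=\min\{s\in D_n\cup\{\infty\}:s\ge\tau_z\}$ decrease to $\tau_z$.

By Lemma \ref{lem:limit}, a.s.\ the functions $C^{m_n}_z$ converge uniformly on $[0,T]\cup\{\infty\}$ to the continuous function $C^{m^*}_z$. Proposition \ref{prop:key} and dominated convergence, with the bound \eqref{eq:dom}, therefore give
\[
\E\big[\one_AC^{m^*}_z(\tau^*_z)\big]=\lim_n\E\big[\one_AC^{m_n}_z(\rho_n)\big]\le\lim_n\E\big[\one_AC^{m_n}_z(\theta_n)\big]=\E\big[\one_AC^{m^*}_z(\tau_z)\big].
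\]
Let $K\uparrow\infty$ and integrate over $z$ to obtain $\E[\Lambda(\xi^*)]\le\E[\Lambda(\xi)]$. The choice $\xi\equiv1-Y_{0-}$ shows that $\E[\Lambda(\xi^*)]\le c_0$. So, whether $\E[B]$ is finite or infinite,
\[
J_\kappa(\xi^*)=\E[B]-\E[\Lambda(\xi^*)]\ge J_\kappa(\xi)
\]
for every admissible $\xi$. This proves (i).
\smallskip

{\em Step 4.} (Monotonicity in time). Let $\kappa=c_0$ and $t<t'\le T$. By Lemma \ref{lem:mono}, $c(t,x)\le c(t+h,x)$ for all $h\in\bigcup_nD_n$ with $h\le t'-t$. Letting $h\uparrow t'-t$ and using upper semi-continuity gives $c(t,x)\le c(t',x)$. Finally, $u_n(T)=c_0$ for all $n$, so $c(T,\cdot)\equiv1$ and $Y^*_T=1$. Since $J_{c_0}$ and $J_0$ agree on controls with $Y_T=1$, (ii) follows.
\end{proof}

\section{An example without terminal charge}\label{sec:example}

When $\kappa=0$, capacity bought shortly before $T$ may have too little time to repay its price. This conflicts with a boundary that rises in time, even in the absence of interaction. Let $\Phi$ be the standard normal distribution function and take
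\begin{equation}\label{eq:data}
T=r=c_0=1,\quad a\equiv0,\quad\sigma\equiv1,\quad f(x,y)=\Phi(x)\big(3y-\tfrac12y^2\big),\quad\nu=\mathcal N(0,1)\otimes\delta_0 .
\end{equation}
Here $f\ge0$ is smooth, non-decreasing in both variables and strictly concave in $y$. Both $f$ and $\partial_yf$ are bounded, $\partial_{xy}f>0$, and
\[
\partial_yf(-\infty,y)=0<rc_0<3-y=\partial_yf(+\infty,y).
\]
So these data satisfy all of Assumptions 1--3 in \citet{CDGL}.

\begin{proposition}[Failure of monotonicity in time]\label{prop:example}
For the data \eqref{eq:data} and $\kappa=0$, no control of the form \eqref{eq:feedback} with $c$ non-decreasing in both variables is optimal.
\end{proposition}

\begin{proof}
We have $X=X_0+W$ for every $m$. Suppose that such a control $\xi=Y$ is optimal, and put $\bar c:=\sup c=\sup_xc(1,x)$.

Freezing the control after $t_0:=9/10$ loses at most $\frac3{10}(Y_1-Y_{t_0})$ in profit and saves at least $e^{-1}(Y_1-Y_{t_0})$ in cost. Since $e^{-1}>\frac3{10}$, optimality forces $Y_{t_0}=Y_1\ge c(1,X_1)$ a.s. Hence, for each $x$, the event $\{Y_{t_0}<c(1,x),\ X_1\ge x\}$ is null. But $\P(X_1\ge x\,|\,\cF_{t_0})>0$, so $Y_{t_0}\ge c(1,x)$ a.s. Letting $x\to\infty$, and noting that $Y\le\bar c$, we find $Y_1=\bar c$ a.s.

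The function $\psi(x):=\int_0^1e^{-t}\,\E[\Phi(x+W_t)]\,\ud t$ increases from $0$ to $1-e^{-1}$. From $Y_1=\bar c$ we obtain
\[
\E[R(\xi)\,|\,\cF_0]\le\bar c\,\big(3\psi(X_0)-e^{-1}\big).
\]
If $\bar c>0$, this is negative on an $\cF_0$-event of positive probability, and never investing on that event improves the payoff. If $\bar c=0$, then $R(\xi)=0$. However, installing all the capacity at time zero has conditional payoff $\frac52\psi(X_0)-1$. This is positive on an $\cF_0$-event of positive probability, because $\frac52(1-e^{-1})>1$, and investing on that event improves the payoff. Both cases contradict optimality.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:sde}]
Put $\Delta:=(X-X')^+$ and $\delta:=(m-m')^+$. On $\{\Delta>0\}$, Assumption \ref{a1} gives $a(X,m)-a(X',m')\le L(\Delta+\delta)$ and $|\sigma(X)-\sigma(X')|\le L\Delta$. By It\^o's formula for the $C^2$ function $x\mapsto(x^+)^4$, the drift of $\Delta^4$ is at most
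\[
4L\Delta^3(\Delta+\delta)+6L^2\Delta^4\le\lambda(\Delta^4+\delta^4),\qquad\lambda:=7L+6L^2 .
\]
Hence $S_t:=e^{-\lambda t}\Delta_t^4+\lambda\int_t^T\delta(s)^4\,\ud s$ is a non-negative continuous local supermartingale. The maximal inequality, applied on $\cF_0$-events where $S_0$ is bounded, gives $\P(\sup_t\Delta_t\ge\varepsilon\,|\,\cF_0)\le e^{\lambda T}\varepsilon^{-4}S_0$.
\end{proof}

\end{document}
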